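\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Constant scalar curvature and constant Ricci norm]{On conformally flat manifolds with constant\\ scalar curvature and constant Ricci norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the intrinsic analogue of Chern's conjecture: is a complete conformally flat manifold locally symmetric if its scalar curvature and the norm of its Ricci tensor are constant? We prove that it is in dimension four, when the scalar curvature is non-negative. In every dimension $n\geq4$ we obtain the optimal second gap: after $\SS^n$ and $\RR\times\SS^{n-1}$, the next example is $\HH^2\times\SS^{n-2}$. We also show that a third gap follows.
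\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C20, 53C21, 53C24}

\section{Introduction}

A Riemannian manifold $(M^n,g)$ is called conformally flat if every point has a neighborhood which is conformal to an open set of $\RR^n$. By Kuiper~\cite{kuiper}, the only compact simply connected example is the conformal sphere. Without simple connectivity the class is very large, even if the scalar curvature $R$ is a positive constant (see Schoen and Yau~\cite{schyau}), and rigidity requires information on the trace-less Ricci tensor $E=Ric-\frac1nR\,g$. Tani~\cite{tani} showed that compact examples with constant $R$ and positive Ricci curvature are spherical space forms. The optimal pointwise condition on $|E|$ which forces constant curvature is $R>\sqrt{n(n-1)}\,|E|$, with the cylinder $\RR\times\SS^{n-1}$ as borderline case; see Goldberg~\cite{goldberg}, Cheng~\cite{cheng}, and Pigola, Rigoli and Setti~\cite{prs}. Integral conditions were considered by Gursky~\cite{gursky} and by Hebey and Vaugon~\cite{hebvau}. Catino~\cite{catino} proved that, if $M$ is compact and $R$ is a positive constant, then
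$$
\int_{M}|E|^{\frac{n-2}{n}}\Big(R-\sqrt{n(n-1)}\,|E|\Big)\,\leq\,0\,,
$$
with equality exactly for the quotients of the sphere, of the cylinder and of the rotationally symmetric metrics of Derdzi\'nski~\cite{derdz}.

The cylinder is only the first of a family of models. Let $\SS^m$ and $\HH^m$ be the space forms of curvature $1$ and $-1$, with $\HH^1=\RR$. The products $\HH^k\times\SS^{n-k}$ are conformally flat, and on them $R=\rho_n(k)|E|$, where
\begin{equation}\label{eq-rho}
\rho_n(k)\,=\,\frac{(n-1)(n-2k)}{n-2}\sqrt{\frac{n}{k(n-k)}}\,,\qquad 0<k<n\,.
\end{equation}
The function $\rho_n$ is strictly decreasing, and $\rho_n(1)=\sqrt{n(n-1)}$. It is natural to ask whether the space forms and these products account for all complete conformally flat manifolds on which $R$ and $|E|$ are both constant, or equivalently on which the scalar curvature and the $Q$-curvature are both constant. This is the intrinsic counterpart of Chern's conjecture on minimal hypersurfaces of constant scalar curvature in spheres~\cite{cdk}. The pinching theorems above give the {\em first gap}: $R/|E|$ takes no finite value larger than $\rho_n(1)$. In dimension three, Cheng, Ishikawa and Shiohama~\cite{cis} answered the question affirmatively when $R\geq0$. For $n\geq4$, He and Li~\cite{heli} excluded compact examples whose Ricci tensor has three distinct eigenvalues.

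For hypersurfaces the study of the {\em second gap} goes back to Peng and Terng~\cite{pengterng}. In the case of non-zero constant mean curvature, which is the closest to ours, Gu, Lei and Xu~\cite{gulexu} obtained a second gap and asked whether it extends up to the next product of spheres. We know of no earlier second gap theorem for conformally flat manifolds of dimension $n\geq 4$ without further assumptions on the Ricci eigenvalues.

In this paper we determine the second gap exactly, in every dimension $n\geq4$, and we classify the metrics at its end point. All manifolds are connected and without boundary.

\begin{teo}\label{t-main}
Let $(M^n,g)$, $n\geq4$, be a complete conformally flat manifold on which $R$ and $|E|$ are constant. If
$$
R\,\geq\,\rho_n(2)\,|E|\,=\,(n-1)(n-4)\sqrt{\frac{n}{2(n-2)^3}}\;|E|\,,
$$
then, up to scaling, $(M^n,g)$ is covered isometrically by $\RR^n$, $\SS^n$, $\RR\times\SS^{n-1}$ or $\HH^2\times\SS^{n-2}$.
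\end{teo}

In particular $R/|E|$ takes no value in the interval $(\rho_n(2),\rho_n(1))$, while both end points occur. The constancy of $|E|$ cannot be dropped, because the Derdzi\'nski metrics close to the cylinder satisfy the inequality. Since $\rho_4(2)=0$, in dimension four no pinching is needed.

\begin{cor}\label{c-four}
A complete conformally flat four-manifold with constant non-negative scalar curvature and constant $|Ric|$ is, up to scaling, covered isometrically by $\RR^4$, $\SS^4$, $\RR\times\SS^3$ or $\HH^2\times\SS^2$.
\end{cor}

Our second theorem says that the value $\rho_n(2)$ is isolated from the other side as well.

\begin{teo}\label{t-third}
For every $n\geq4$ there exists $\eps_n>0$ such that no complete conformally flat $n$-manifold with constant $R$ and $|E|$ satisfies
$$
\big(\rho_n(2)-\eps_n\big)|E|\,<\,R\,<\,\rho_n(2)\,|E|\,.
$$
\end{teo}

The constant $\eps_n$ comes from a compactness argument and is not explicit. We do not settle the question for smaller values of $R/|E|$. For $n\geq5$, these include some positive values.

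The proofs start from a shift $B$ of the Schouten tensor which is non-negative and satisfies $\tr B=\tr B^2$. On the models $B$ is a projection, and we show that it has to be one. The Laplacian of an extreme eigenvalue was already used in~\cite{gulexu}. Here we exploit instead the whole pencil of operators $(\alpha g_{ij}-B_{ij})\nabla_i\nabla_j$, which are of the type introduced by Cheng and Yau~\cite{chengyau}, and we choose $\alpha$ in terms of the eigenvalues at the point under consideration.

\section{Codazzi tensors with constant trace and constant norm}

Let $(M^n,g)$, $n\geq4$, be conformally flat with constant $R$ and $|E|$. The Schouten tensor
$$
A\,=\,\frac{1}{n-2}\,E+\frac{R}{2n(n-1)}\,g
$$
is a Codazzi tensor (see~\cite[Chapter 16]{besse}) with constant trace and constant norm. If $A=0$, the metric is flat. Otherwise we rescale it so that $|A|^2=n/4$, and we set
$$
B\,=\,\tfrac12\,g-A\,,\qquad k\,=\,\tr B\,.
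$$
Then $|B|^2=\frac n2-\tr A$, that is
\begin{equation}\label{eq-tr}
\tr B\,=\,\tr B^2\,=\,k\,.
\end{equation}
We call such a manifold, complete or not, {\em normalized with parameter $k$}. From~\eqref{eq-tr} we get $0\leq k\leq n$ and
\begin{equation}\label{eq-RE}
R=(n-1)(n-2k)\,,\qquad |E|^2=(n-2)^2\,\frac{k(n-k)}{n}\,.
\end{equation}
Thus $R=\rho_n(k)|E|$ when $0<k<n$. A priori, $k$ need not be an integer.

Let $b_1\geq\dots\geq b_n$ be the eigenvalues of $B$ at a point, and let $e_1,\dots,e_n$ be a corresponding orthonormal basis. Since the Weyl tensor vanishes, the curvature operator is diagonal in the basis $e_i\wedge e_j$, with sectional curvatures $1-b_i-b_j$. We write $T=\nabla B$, which is totally symmetric, and $T_{ijlm}=\nabla_m\nabla_lB_{ij}$. We also set
$$
\varphi(b)=b-b^2\,,\qquad \tau\,=\,\sum_i b_i(1-b_i)^2\,=\,\tr B^3-k\,.
$$
There is no summation convention, and $C$ denotes positive constants depending only on $n$. Equation~\eqref{eq-tr} and its derivative give
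\begin{equation}\label{eq-con}
\sum_i\varphi(b_i)=0\,,\qquad \sum_iT_{iil}=0\,,\qquad \sum_ib_iT_{iil}=0\,.
\end{equation}

\begin{lemma}\label{l-sim}
On a normalized manifold, $\Delta B=n(B-B^2)$ and $|T|^2=n\tau$. Moreover, for every $\alpha\in\RR$ and every index $i$,
\begin{equation}\label{eq-sim}
\begin{split}
\sum_l(\alpha-b_l)T_{iill}&=\sum_l(\alpha-b_l)\big(\varphi(b_i)-\varphi(b_l)\big)+\sum_{j,l}T_{ijl}^2\\
&=(n\alpha-k)\,\varphi(b_i)-\tau+\sum_{j,l}T_{ijl}^2\,.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The Codazzi equation and the Ricci identity give
$$
T_{iill}-T_{llii}=(b_i-b_l)(1-b_i-b_l)=\varphi(b_i)-\varphi(b_l)\,.
$$
Differentiating~\eqref{eq-tr} twice we find $\sum_lT_{llii}=0$ and $\sum_lb_lT_{llii}=-\sum_{j,l}T_{ijl}^2$. This proves~\eqref{eq-sim}, since $\sum_l b_l\varphi(b_l)=-\tau$. Summing~\eqref{eq-sim} over $i$ yields $|T|^2=n\tau$. The coefficient of $\alpha$ gives the diagonal entries of $\Delta B$. The off-diagonal entries vanish by the same commutation formula, because the curvature operator is diagonal.
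\end{proof}

We shall need the standard second order expansion of a possibly multiple eigenvalue. Let $V$ be the eigenspace of an eigenvalue $b$ of $B$ at $p$. Fix an index $l$, and consider the quadratic form on $V$
\begin{equation}\label{eq-q}
q_s(v)=b|v|^2+s\,T(v,v,e_l)+s^2\bigg(\frac12(\nabla_l\nabla_lB)(v,v)+\sum_{b_j\neq b}\frac{T(v,e_j,e_l)^2}{b-b_j}\bigg).
\end{equation}

\begin{lemma}\label{l-per}
Up to $O(s^3)$, the eigenvalues of $B$ at $\exp_p(se_l)$ which tend to $b$ as $s\to0$ are those of $q_s$. In particular, for every unit $v\in V$, the smallest of them is at most $q_s(v)+O(s^3)$ and the largest is at least $q_s(v)+O(s^3)$.
\end{lemma}

\begin{proof}
Write $B$ in a parallel frame along the geodesic. Let $S$ be the skew-symmetric map exchanging $V$ and $V^\perp$ such that $Sv=\sum_{b_j\neq b}T(v,e_j,e_l)(b-b_j)^{-1}e_j$ for $v\in V$. The $V$-block of $e^{-sS}Be^{sS}$ is $q_s+O(s^3)$. The mixed block is $O(s^2)$, so it changes the eigenvalues by $O(s^4)$.
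\end{proof}

The next lemma allows us to treat complete manifolds as if they were compact. We write $\mathbf b=(b_1,\dots,b_n)$.

\begin{lemma}\label{l-lim}
Let $M_i$ be complete normalized $n$-manifolds with parameters $k_i$, and let $p_i\in M_i$. After passing to a subsequence, there are a normalized manifold $N$ with parameter $\lim k_i$, in general incomplete, and a point $p\in N$ such that:
\begin{itemize}
\item[(a)] $\mathbf b(p)=\lim\mathbf b(p_i)$;
\item[(b)] for every $p'\in N$ there are points $p'_i\in M_i$ with $\mathbf b(p')=\lim\mathbf b(p'_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
The curvature of $M_i$ is bounded in terms of $n$. Pull the metric back by $\exp_{p_i}$ to a tangent ball of small radius depending only on $n$. Near the center, the pulled-back metrics have bounded curvature and injectivity radius bounded from below. Hence they admit harmonic coordinates on a ball of fixed size, with uniform $W^{2,r}$ bounds for every finite $r$ (see~\cite{anderson}). In these coordinates the expression of the Ricci tensor and the equation $\Delta B=n(B-B^2)$ form an elliptic system for $(g,B)$. Interior estimates then bound all derivatives on a smaller ball, on which a subsequence converges smoothly.
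\end{proof}

We call $(N,p)$ a {\em local limit}. If $M$ is complete and $f$ is a continuous function of $\mathbf b$, we can take $M_i=M$ and a minimizing sequence $p_i$. Then $f$ attains its minimum on $N$ at $p$, with value $\inf_Mf$. The same applies to maxima.

\begin{lemma}\label{l-pos}
Let $M$ be a complete normalized manifold. Then $B\geq0$ and $|\nabla\tau|\leq C\tau$. If $k\leq2$ and $\tau$ vanishes at some point, then $k\in\{0,1,2\}$ and $M$ is covered isometrically by $\HH^k\times\SS^{n-k}$.
\end{lemma}

\begin{proof}
Pass to a local limit on which $b_n$ attains the value $\inf_Mb_n$ at $p$. At $p$ we have $T_{nnll}\geq0$ for every $l$, so $n\varphi(b_n)=(\Delta B)_{nn}\geq0$. Hence $\inf_Mb_n\geq0$.

By~\eqref{eq-con}, $\nabla_l\tau=3\sum_ib_i^2T_{iil}=-3\sum_i\varphi(b_i)T_{iil}$. Since $\sum_i\varphi(b_i)^2\leq b_1\tau$ and $|T|^2=n\tau$, we get $|\nabla\tau|\leq C\tau$.

If $\tau$ vanishes at one point, it therefore vanishes identically. Then $T=0$ and all the eigenvalues are $0$ or $1$, so $B$ is a parallel projection of rank $k$. The sectional curvature is $-1$ on its image and $1$ on its kernel, and the de Rham theorem concludes the proof.
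\end{proof}

We now come to the main estimate. It involves the function
$$
\mu(y,z)\,=\,\frac{y^2+yz+z^2}{y+z}\,=\,y+\frac{z^2}{y+z}\,,\qquad y,z>0\,,
$$
which is symmetric and increasing in each variable.

\begin{prop}\label{p-min}
Let $N$ be a normalized manifold with $B\geq0$ and $k\leq2$. If $b_n$ has a local minimum at $p$, then $\tau(p)=0$.
\end{prop}

\begin{proof}
We work at $p$ and assume that $\tau>0$. Put $x=b_n$ and $y_j=b_j-x$, and let $V$ be the eigenspace of $x$. By Lemma~\ref{l-per} and minimality, $T(v,v,e_l)=0$ for all $v\in V$ and all $l$. Thus every component of $T$ with two indices in $V$ vanishes. The terms of order $s^2$ give
$$
T_{nnll}\,\geq\,2\sum_{y_j>0}\frac{T_{njl}^2}{y_j}\,.
$$
Let $\beta\geq y_1$. Multiply this inequality by $\beta-y_l\geq0$, sum over $l$, and use~\eqref{eq-sim} with $\alpha=x+\beta$. After symmetrizing in $j$ and $l$ we obtain
\begin{equation}\label{eq-key}
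P:=\sum_l(\beta-y_l)\big(\varphi(b_l)-\varphi(x)\big)\;\leq\;
Q:=\sum_{y_j,\,y_l>0}\frac{y_j+y_l}{y_jy_l}\big(\mu(y_j,y_l)-\beta\big)T_{njl}^2\,.
\end{equation}

If $x=0$, we take $\beta=\frac32y_1$. Then $Q\leq0$ and $P=\tau>0$, a contradiction.

Hence $0<x\leq k/n\leq\frac12$, and $\varphi(x)>0$. By~\eqref{eq-con} some $\varphi(b_j)$ is negative, so $b_1>1$. Since $k\leq2$, it follows that $b_2+\dots+b_n<1$. In particular
\begin{equation}\label{eq-ord}
\sum_{j\geq2}y_j<y_1\qquad\hbox{and}\qquad \varphi(b_j)-\varphi(x)=y_j(1-b_j-x)\geq0\quad\hbox{for }j\geq2\,.
\end{equation}
If $y_2=0$, then $V=e_1^\perp$, and the only components of $T$ that may be non-zero are the $T_{11l}$. These vanish by~\eqref{eq-con}, which contradicts $|T|^2=n\tau>0$. Therefore $y_2>0$. We choose
$$
\beta\,=\,\mu(y_1,y_2)
$$
and show that $Q\leq0<P$, contradicting~\eqref{eq-key}.

\medskip

{\em Step 1: $Q\leq0$.} The terms with $j\neq l$ are non-positive, by the monotonicity of $\mu$. The coefficient of $T_{njj}^2$ is $(3y_j-2\beta)/y_j$, and
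\begin{equation}\label{eq-dia}
3y_1-2\beta=\frac{(y_1-y_2)(y_1+2y_2)}{y_1+y_2}\,,\qquad
d:=2\beta-3y_2=\frac{(y_1-y_2)(2y_1+y_2)}{y_1+y_2}\,.
\end{equation}
So $3y_1-2\beta\leq d$, while $3y_j-2\beta\leq-d<0$ for $j\geq2$. Letting $\sum'$ denote the sum over the indices $j\geq2$ with $y_j>0$, we get
$$
Q\,\leq\,d\,\bigg(\frac{T_{n11}^2}{y_1}-{\sum}'\,\frac{T_{njj}^2}{y_j}\bigg).
$$
By~\eqref{eq-con}, $T_{n11}=-\sum'T_{njj}$. The Cauchy--Schwarz inequality and~\eqref{eq-ord} give $T_{n11}^2\leq y_1\sum'T_{njj}^2/y_j$. Hence $Q\leq0$.

\medskip

{\em Step 2: $P>0$.} We have $\sum_l(\varphi(b_l)-\varphi(x))=-n\varphi(x)$ and $\beta-y_1\leq y_2/2$. Therefore, by~\eqref{eq-ord},
\begin{equation}\label{eq-P}
\begin{split}
P&=\sum_{l\geq2}(y_1-y_l)\,y_l\,(1-b_l-x)-(\beta-y_1)\,n\varphi(x)\\
&\geq y_2\Big((y_1-y_2)(1-b_2-x)-\frac n2\,\varphi(x)\Big).
\end{split}
\end{equation}
Set $\xi=b_1-1>0$, $\eta=1-b_2>0$ and $D=\sum_{j\geq3}b_j$. Since $k\leq2$ and $n\geq4$,
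$$
2x\,\leq\,D\,\leq\,\eta-\xi\,.
$$
It follows that
$$
(y_1-y_2)(1-b_2-x)=(\xi+\eta)(\eta-x)\,\geq\,\tfrac12(\xi+\eta)^2\,.
$$
On the other hand, by~\eqref{eq-con},
$$
\sum_{j\geq3}\varphi(b_j)=\xi-\eta+\xi^2+\eta^2\,\leq\,\xi^2+\eta^2-D\,\leq\,\xi^2+\eta^2-\sum_{j\geq3}\varphi(b_j)\,.
$$
Using $n\leq2(n-2)$ and~\eqref{eq-ord}, we find
$$
n\varphi(x)\,\leq\,2\sum_{j\geq3}\varphi(b_j)\,\leq\,\xi^2+\eta^2\,<\,(\xi+\eta)^2\,.
$$
Thus the right-hand side of~\eqref{eq-P} is positive.
\end{proof}

\section{Proof of Theorem~\ref{t-main}}

We may assume that $M$ is not flat and is normalized. By~\eqref{eq-rho} and~\eqref{eq-RE}, the hypothesis means that $k\leq2$. If $M$ is compact, Lemma~\ref{l-pos} and Proposition~\ref{p-min} already prove the theorem.

In general, we apply Proposition~\ref{p-min} to a local limit and obtain $\inf_M\tau=0$. Since $B\geq0$, this forces $k\in\{0,1,2\}$. If $k=0$ or $k=1$, then $\tr B^2=(\tr B)^2$, so $B$ has rank at most one and $\tau\equiv0$. Lemma~\ref{l-pos} then applies.

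It remains to exclude that $k=2$ and $\tau$ is positive with infimum zero. This follows from the next proposition, which we state in the form needed in Section~\ref{s-third}.

\begin{prop}\label{p-gap}
There is $\theta_0=\theta_0(n)>0$ with the following property. For every $\theta\in(0,\theta_0)$ there is $\delta=\delta(n,\theta)>0$ such that $\tau$ does not take the value $\theta$ on any complete normalized manifold with $|k-2|<\delta$.
\end{prop}

\begin{proof}
We write $o(1)$ for quantities which tend to zero, uniformly, as $\tau+|k-2|\to0$. Since $B\geq0$, the definition of $\tau$ shows that
\begin{equation}\label{eq-near}
\mathbf b\,=\,(1,1,0,\dots,0)+o(1)\,.
\end{equation}
The tensor $B$ is divergence-free, so the operator
$$
Lf\,=\,\mathrm{div}\Big(\big(\tfrac32g-B\big)\nabla f\Big)
$$
equals $\sum_l(\frac32-b_l)\nabla_l\nabla_lf$. We claim that
\begin{equation}\label{eq-Ltau}
L\tau\,\leq\,-\Big(\frac{3n}{2}-4+o(1)\Big)\tau+C|k-2|\,.
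\end{equation}

Indeed, from $\tau=\tr B^3-k$ and~\eqref{eq-sim},
\begin{equation}\label{eq-L1}
\frac13L\tau=\Big(\frac{3n}2-k\Big)\sum_ib_i^2\varphi(b_i)-k\tau+\sum_{i,j,l}\big(b_i^2+3b_i-2b_ib_l\big)T_{ijl}^2\,.
\end{equation}
Suppose that exactly $m$ of the three indices $i,j,l$ belong to $\{1,2\}$. By~\eqref{eq-near}, the average of $b_i^2+3b_i-2b_ib_l$ over the permutations of the three indices is $\frac13m(5-m)+o(1)\leq2+o(1)$. So the last sum in~\eqref{eq-L1} is at most $(2+o(1))\,n\tau$.

To evaluate the first sum, put $X=(1-b_1)^2+(1-b_2)^2$ and $D=\sum_{j\geq3}b_j$. The identity $\sum_i\varphi(b_i)=0$ reads
$$
X\,=\,2D-\sum_{j\geq3}b_j^2-(k-2)\,,
$$
while $\tau=(1+o(1))(X+D)$. Hence $X=(\frac23+o(1))\tau+O(|k-2|)$. Since $b^2\varphi(b)=\varphi(b)-b(1-b)^2-b^2(1-b)^2$, we obtain
$$
\sum_ib_i^2\varphi(b_i)=-\tau-\sum_ib_i^2(1-b_i)^2=-\Big(\frac53+o(1)\Big)\tau+O(|k-2|)\,.
$$
As $-\frac53(\frac{3n}2-2)-2+2n=-\frac13(\frac{3n}2-4)$, inequality~\eqref{eq-Ltau} follows.

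The eigenvalues of the Ricci tensor are $n-1-k-(n-2)b_i\geq-1+o(1)$. The bottom of the spectrum of the $n$-dimensional hyperbolic space with $Ric=-\frac43g$ is $\frac{n-1}3$. Fix $r=r(n)$ so large that the first Dirichlet eigenvalue of its ball of radius $r$ is less than $\frac{2n-1}{6}$.

Suppose now that $\tau(p)=\theta$, and let $\Omega$ be the ball of radius $r$ centered at $p$. By Lemma~\ref{l-pos}, $\theta e^{-Cr}\leq\tau\leq\theta e^{Cr}$ on $\Omega$. Note that $\frac{3n}2-4>\frac{2n-1}4$ for $n\geq4$. If $\theta$ is small in terms of $n$, and $|k-2|$ is small in terms of $n$ and $\theta$, then on $\Omega$ we have
$$
Ric\geq-\tfrac43\,g\,,\qquad 0<\tfrac32g-B\leq\tfrac32g\,,\qquad L\tau\leq-\tfrac{2n-1}{4}\,\tau\,.
$$
By Cheng's eigenvalue comparison theorem~\cite{sycheng}, there is a Lipschitz function $\psi$, vanishing outside $\Omega$, with $\int|\nabla\psi|^2<\frac{2n-1}6\int\psi^2$. On the other hand, integrating by parts and completing the square,
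$$
\frac{2n-1}{4}\int\psi^2\,\leq\,-\int\frac{\psi^2}{\tau}\,L\tau\,\leq\,\int\big(\tfrac32g-B\big)(\nabla\psi,\nabla\psi)\,\leq\,\frac32\int|\nabla\psi|^2\,.
$$
This is a contradiction.
\end{proof}

When $k=2$, the proposition says that $\tau$ takes no value in $(0,\theta_0)$. Since $\inf_M\tau=0$, the function $\tau$ vanishes somewhere, and by Lemma~\ref{l-pos} $M$ is covered by $\HH^2\times\SS^{n-2}$. Theorem~\ref{t-main} and Corollary~\ref{c-four} are proved. \qed

\section{Proof of Theorem~\ref{t-third}}\label{s-third}

If the theorem is false, then by~\eqref{eq-RE} there are complete normalized manifolds $M_i$ with $k_i>2$ and $k_i\to2$. Choose $p_i\in M_i$ with $b_n(p_i)\leq\inf_{M_i}b_n+1/i$. A local limit has $k=2$ and $B\geq0$, and $b_n$ attains its minimum at the base point. By Proposition~\ref{p-min}, $\tau(p_i)\to0$ along a subsequence. Since each $M_i$ is connected, Proposition~\ref{p-gap} now implies that
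$$
\sup_{M_i}\tau\,\longrightarrow\,0\,.
$$
We fix $M=M_i$ with $i$ large. Then~\eqref{eq-near} holds at every point of $M$ and of its local limits, with an error as small as we wish. In particular $b_2>b_3$.

\begin{lemma}\label{l-iso}
If $i$ is large enough, then $b_3=b_n$ everywhere on $M$.
\end{lemma}

\begin{proof}
Suppose not. On a local limit, the function $F=b_3-b_n$ attains a positive maximum at a point $p$, where we now work. Note that $F=o(1)$. Let $U$ and $V$ be the eigenspaces of $b_3$ and $b_n$. We apply Lemma~\ref{l-per} to bound $b_3$ from below and $b_n$ from above.

The terms of order $s$ show that $T(u,u,e_l)=T(v,v,e_l)$ for all unit vectors $u\in U$ and $v\in V$. Call this number $t_l$. Then
\begin{equation}\label{eq-t}
T_{ijl}=t_l\,\delta_{ij}\qquad\hbox{if $e_i,e_j\in U$, or if $e_i,e_j\in V$.}
\end{equation}
The terms of order $s^2$ give
$$
T_{33ll}-T_{nnll}+2\sum_{b_j\neq b_3}\frac{T_{3jl}^2}{b_3-b_j}-2\sum_{b_j\neq b_n}\frac{T_{njl}^2}{b_n-b_j}\,\leq\,0\,.
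$$
As before, put $y_j=b_j-b_n$ and $\alpha=b_n+\mu(y_1,y_2)=\frac32+o(1)$. The numbers $a_l=\alpha-b_l$ are $\frac12+o(1)$ for $l\leq2$ and $\frac32+o(1)$ for $l\geq3$. Multiplying by $a_l$, summing, and using~\eqref{eq-sim}, we get
\begin{equation}\label{eq-F}
(n\alpha-k)(1-b_3-b_n)\,F+Q_3-Q_n\,\leq\,0\,.
\end{equation}
Here, for $c\in\{3,n\}$,
$$
Q_c=\sum_{j,l}w_c(j,l)\,T_{cjl}^2\,,\qquad w_c(j,l)=1+\frac{a_l}{b_c-b_j}+\frac{a_j}{b_c-b_l}\,,
$$
and a fraction is omitted when its denominator is zero.

Let $Z$ be the sum of the $T_{cjl}^2$ over $c\in\{3,n\}$ and over the pairs $j,l\geq3$ such that $b_j$ and $b_l$ are not both equal to $b_c$. This sum contains $T_{33n}^2=t_n^2$ and $T_{nn3}^2=t_3^2$. If instead $b_j=b_l=b_c$, then $T_{cjl}=t_c\delta_{jl}$ by~\eqref{eq-t}. Therefore
\begin{equation}\label{eq-Z}
|T_{cjl}|\leq\sqrt Z\qquad\hbox{for $c\in\{3,n\}$ and all $j,l\geq3$.}
\end{equation}
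We split $Q_3-Q_n$ into three parts.

\medskip

{\em (i) Terms with $j,l\geq3$.} Each fraction which is present has modulus at least $1/F$. It is positive for $c=3$ and negative for $c=n$. By~\eqref{eq-Z}, these terms contribute at least $Z/F-CZ$.

\medskip

{\em (ii) Terms with $j\leq2<l$, and the symmetric ones.} If $b_l\neq b_c$, the fraction $a_j/(b_c-b_l)$ has modulus at least $1/(3F)$ and the same sign as in (i). The rest of $w_c(j,l)$ is bounded, so the contribution is non-negative. If $b_l=b_c$, then $T_{cjl}=t_j\delta_{cl}$ by~\eqref{eq-t}. The total contribution of such terms is
$$
2\sum_{j\leq2}t_j^2\Big(\frac{\alpha-b_3}{b_3-b_j}-\frac{\alpha-b_n}{b_n-b_j}\Big)\,\geq\,-CF|T|^2\,.
$$

\medskip

{\em (iii) Terms with $j,l\leq2$.} Here $w_3(j,l)=w_n(j,l)+O(F)$. At the cost of an error $CF|T|^2$, we may replace $w_3$ by $w_n$. Our choice of $\alpha$ gives $w_n(1,2)=0$. With $h=y_1-y_2$, formulas~\eqref{eq-dia} give
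$$
w_n(1,1)=O(h)\,,\qquad w_n(1,1)+w_n(2,2)=-\frac{2h^2}{y_1y_2}\,.
$$
By~\eqref{eq-con} and~\eqref{eq-Z}, both $T_{c11}+T_{c22}$ and $y_1T_{c11}+y_2T_{c22}$ are $O(\sqrt Z)$. Hence so are $hT_{c11}$ and $hT_{c22}$. It follows that
$$
\sum_{j,l\leq2}w_n(j,l)T_{cjl}^2=w_n(1,1)(T_{c11}-T_{c22})(T_{c11}+T_{c22})-\frac{2h^2T_{c22}^2}{y_1y_2}=O(Z)\,.
$$
So these terms contribute at least $-CF|T|^2-CZ$.

\medskip

Since $|T|^2=n\tau=o(1)$, inequality~\eqref{eq-F} implies
$$
\Big(\frac{3n}{2}-2+o(1)\Big)F+\Big(\frac1F-C\Big)Z\,\leq\,0\,,
$$
which is impossible for $i$ large.
\end{proof}

We can now finish the proof. By Lemma~\ref{l-iso}, the function $x=b_3=\dots=b_n$ is an eigenvalue of multiplicity $n-2\geq2$. From~\eqref{eq-tr},
\begin{equation}\label{eq-disc}
(b_1-b_2)^2\,=\,k(2-k)+(n-2)(2kx-nx^2)\,.
\end{equation}
Since $k>2$, we must have $x>0$. Moreover $x<k/n$, and in this range the right-hand side of~\eqref{eq-disc} is strictly increasing in $x$. Pass to a local limit on which $x$ attains the value $\sup_Mx$ at $p$.

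Suppose first that $b_1=b_2$ at $p$. Then~\eqref{eq-disc} shows that, on all of $M$, the function $x$ is constant and $b_1=b_2$. Thus $B$ has two constant eigenvalues, and every component of $T$ with two indices in the same eigenspace vanishes. By symmetry $T=0$. This is impossible, because $\tau\geq x(1-x)^2>0$.

Hence $b_1>b_2$ at $p$. Let $V$ be the eigenspace of $x$. All the eigenvalues issuing from $V$ coincide, so Lemma~\ref{l-per} gives $x(\exp_p(se_l))=q_s(v)+O(s^3)$ for every unit $v\in V$. As $p$ is a maximum point, the components of $T$ with two indices in $V$ vanish. Summing the terms of order $s^2$ over $l$ and using Lemma~\ref{l-sim}, we obtain
$$
n\varphi(x)\,\leq\,2\sum_{j,l\leq2}\frac{T(v,e_j,e_l)^2}{b_j-x}\qquad\hbox{for every unit }v\in V\,.
$$
Since $b_1\neq b_2$, the identities~\eqref{eq-con} give $T(v,e_1,e_1)=T(v,e_2,e_2)=0$. Since $\dim V\geq2$, we can choose $v$ such that $T(v,e_1,e_2)=0$ as well. Then $\varphi(x)\leq0$, which contradicts $0<x<1$. Theorem~\ref{t-third} is proved. \qed

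\end{document}
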